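\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kb}{k_{\rm B}}

\begin{document}

\title{Structural relaxation on incomplete energy landscapes:\\ Sharp error bounds for master equation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error caused by solving a master equation on a limited database of minima and transition states is determined for any finite network obeying detailed balance. The largest error in a two-time probability, over all times, is shown to lie between a static deficit $\rho$, defined by resistor networks, and $\rho\,[5.2\sqrt{\ln(1/\rho)}+6.6]$. No spectral gap is assumed, and the number and lifetimes of the omitted minima do not enter. A single-funnel model shows that the logarithmic factor is necessary. Given limits on the weight and flux that a search has missed, the worst error over all compatible landscapes follows, within the same factor, from the database and one extra node. For interfunnel relaxation we derive two-sided bounds on the rate constant and a necessary and sufficient test for two-state kinetics. Applied to published data for the 38-atom Lennard-Jones cluster at its solid--solid transition, these results fix the rate constant of the unpruned database to within $0.5\%$ of the eigenvalue of the pruned one.
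\end{abstract}

\maketitle

\section{Introduction}

Clusters, proteins and glasses all relax by hopping between local minima of a potential energy surface. A master equation can follow this motion over times far beyond the reach of direct simulation. Except in the smallest systems, however, most minima are unknown, and even the known ones may have to be pruned before the equation can be solved. One therefore needs to know when a limited database gives the right dynamics.

Miller, Doye and Wales~\cite{MDW} addressed this question for the double-funnel landscape of the 38-atom Lennard-Jones cluster, LJ$_{38}$. They removed improbable dead ends from a sample of 6000 minima, picked out an interfunnel eigenvector by its net flow index~\cite{Kunz}, and obtained rate constants from its eigenvalue. The pruning was checked by varying its threshold. Much larger networks have since been built by discrete path sampling~\cite{DPS} and analysed by graph transformation~\cite{GT}, and sensitivity analysis has been used to estimate the effect of undiscovered transition states~\cite{SW}.

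A rigorous treatment must cope with long-lived traps of negligible population. In a network of 71\,887 LJ$_{38}$ minima, Cameron found the interfunnel eigenvalue in 245th place, with no appreciable gap around it~\cite{Cameron}. This obstructs estimates that rest on a separated group of slow modes~\cite{BEGK}. The error bounds of Iwata, Oki and Sakaue for rate constant matrix contraction also depend on the relaxation times of the eliminated states~\cite{Iwata}. Fornace and Lindsey recently obtained bounds for compressed reversible chains that need no gap~\cite{FL}. They hold in stronger norms than the one used here, but take the form $\tau_{\rm N}/t$, where $\tau_{\rm N}$ is the error of a low-rank approximation to the inverse generator. They are therefore uninformative at times shorter than the lifetime of an omitted trap. Landim, Marcondes and Seo characterized metastability by a resolvent condition, even without detailed balance~\cite{LMS}, but that criterion concerns limits of sequences of chains and carries no error estimate.

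In this paper we give a criterion that is necessary and sufficient for a single finite database, holds at all times, and has the best possible order of error. We know of no earlier bound with these properties. Section~\ref{sec:methods} defines the dynamical error and the static deficit. Section~\ref{sec:limited} proves the main inequality, Eq.~(\ref{eq:main}), shows that it is sharp, and bounds the deficit when part of the landscape is unknown. Section~\ref{sec:LJ} treats pruning and interfunnel rate constants, with LJ$_{38}$ as the example, and Sec.~\ref{sec:summary} collects the conclusions. All results are analytical, and the only numerical input is Table~II of Ref.~\cite{MDW}.

\section{Methods}
\label{sec:methods}

\subsection{The Master Equation}

Consider a finite, connected network of minima with equilibrium probabilities $\pi_i>0$ and rate constants $k_{ij}$ for $j\to i$. Either the canonical or the microcanonical ensemble may be used. Detailed balance makes the conductances $c_{ij}=k_{ij}\pi_j$ symmetric. In terms of $h_i=P_i/\pi_i$, where $P_i$ is the occupation probability, the master equation and its solution are
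\begin{equation}
\frac{dh}{dt}=-Lh,\qquad (Lh)_i=\frac1{\pi_i}\sum_jc_{ij}(h_i-h_j),\qquad h(t)=T_th(0),\quad T_t=e^{-tL}.
\end{equation}
We write $\langle g,h\rangle=\sum_i\pi_ig_ih_i$ and $\|g\|_p^p=\sum_i\pi_i|g_i|^p$. The operator $L$ is self-adjoint, with quadratic form
\begin{equation}
\E(u)=\langle u,Lu\rangle=\sum_{i<j}c_{ij}(u_i-u_j)^2 .
\end{equation}
Both $T_t$ and $R_s=s(s+L)^{-1}$, for $s>0$, are stochastic matrices, so neither increases the maximum norm.

Let $\lambda_j\ge0$ and $\phi_j$ be the eigenvalues and orthonormal eigenvectors of $L$. For a set $A$ of minima, with indicator $\one_A$ and weight $\pi_A$, the net flow index of mode $j$ is $f_j=\langle\one_A,\phi_j\rangle$. At equilibrium, the probability of being in $A$ at time zero and outside it at time $t$ is
\begin{equation}
F_A(t)=\langle\one_A,(1-T_t)\one_A\rangle=\sum_jf_j^2\,(1-e^{-\lambda_jt}).
\end{equation}
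Sums over modes will always omit zero eigenvalues. Letting $t\to\infty$ gives the sum rule
\begin{equation}
w\equiv\sum_jf_j^2=\min_{c}\|\one_A-c\|_2^2=\pi_A(1-\pi_A)\le\tfrac14 .
\label{eq:sumrule}
\end{equation}

The static counterpart of $F_A$ is
\begin{equation}
G_A(s)=s\int_0^\infty e^{-st}F_A(t)\,dt=\sum_j\frac{f_j^2\lambda_j}{\lambda_j+s}
=\min_u\left[\frac{\E(u)}s+\|u-\one_A\|_2^2\right].
\label{eq:G}
\end{equation}
The last equality follows by minimizing mode by mode. The same identities hold with any real vector $g$ in place of $\one_A$, and the minimum is then $\langle g,(1-R_s)g\rangle$. The minimizer in Eq.~(\ref{eq:G}) has components in $[0,1]$, because truncating $u$ to this interval increases neither term. The quantity $sG_A(s)$ is the effective conductance of a resistor network, and is a special case of the soft capacities of Bianchi and Gaudilli\`ere~\cite{BG}.

\subsection{Reduced Networks and Their Errors}

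By a reduced network we mean one with the same minima and weights, and with conductances $c^0_{ij}\ge0$ such that $\E^0(u)\le\E(u)$ for all $u$. Its properties carry the label 0. Any database is a reduced network: omitted transition states are given zero conductance, so that omitted minima are isolated. For an initial distribution within the database, $T^0_t$ generates the usual database solution.

We define the dynamical error and the static deficit by
\begin{align}
\Delta&=\sup_{t\ge0}\,\max_{A,B}\left|\langle\one_A,(T_t-T^0_t)\one_B\rangle\right|,\\
\rho&=\max_A\rho_A,\qquad \rho_A=\sup_{s>0}\,[G_A(s)-G_A^0(s)].
\end{align}
Equation~(\ref{eq:G}) gives $G_A\ge G^0_A$, which is Rayleigh's monotonicity law~\cite{DS}, and so $0\le\rho\le1/4$.

The quantity $\Delta$ is the largest error in the probability of being in one set at time zero and in another at time $t$. It also controls relaxation from a non-equilibrium state. If $P_i(0)\le M\pi_i$ for all $i$, then $h(0)/M$ is a convex combination of indicators, so
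\begin{equation}
\left|P_B(t)-P^0_B(t)\right|\le M\Delta\qquad\text{for all $B$ and all $t$.}
\label{eq:warm}
\end{equation}
For a start in local equilibrium within $A$, one has $M=1/\pi_A$.

\section{Relaxation on a Limited Database}
\label{sec:limited}

\subsection{The Error at All Times}

Our main result is that every reduced network satisfies
\begin{equation}
\rho\;\le\;\Delta\;\le\;\Phi(\rho),\qquad \Phi(x)=x\left[5.2\sqrt{\ln(1/x)}+6.6\right].
\label{eq:main}
\end{equation}
The function $\Phi$, with $\Phi(0)=0$, increases on $[0,1/4]$. Any upper bound on $\rho$ in this range may therefore be inserted.

The left inequality holds because $G_A-G^0_A$ is a weighted time average of $F_A-F_A^0$, whose magnitude is at most $\Delta$. If $\rho=0$, step 1 below gives $L=L^0$, so we take $\rho>0$. The right inequality is then proved in four steps.

\textit{1. The static error as an operator.} Let $D=R^0_s-R_s$. The variational formula shows that $D$ is positive semidefinite, and $D$ annihilates constants. The convex function $\langle g,Dg\rangle$ is maximized over $\|g\|_\infty\le1$ at some $g=2\one_A-1$, where it equals $4[G_A(s)-G_A^0(s)]\le4\rho$. By the Cauchy--Schwarz inequality, $|\langle g,Dh\rangle|\le4\rho$ for all real $g,h$ with $\|g\|_\infty,\|h\|_\infty\le1$. Hence $\|Dh\|_1\le4\rho$, while $\|Dh\|_\infty\le2$. With $1/p+1/p'=1$, it follows that
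\begin{equation}
\|Dh\|_{p'}\le\|Dh\|_1^{1/p'}\|Dh\|_\infty^{1/p}\le4\rho\,(2\rho)^{-1/p}.
\label{eq:Dp}
\end{equation}

\textit{2. An exact expression for the dynamical error.} Put $Q=1+L/s$ and $Q_0=1+L^0/s$, so that $L-L^0=sQDQ_0$. As in the proof of the Trotter--Kato theorem~\cite{Kato}, we differentiate $T_{t-t'}T^0_{t'}$ with respect to $t'$ and find
\begin{equation}
T^0_t-T_t=s\int_0^tQT_{t-t'}\,D\,Q_0T^0_{t'}\,dt'.
\end{equation}
We split the integral at $t/2$, a device familiar from error estimates for parabolic equations~\cite{Thomee}. In the first half we substitute $sQ_0T^0_{t'}=(s-\partial_{t'})T^0_{t'}$, and in the second $sQT_{t-t'}=(s+\partial_{t'})T_{t-t'}$. Integrating each half by parts gives
\begin{align}
T^0_t-T_t={}&QT_tD-QT_{t/2}DT^0_{t/2}+s\int_{t/2}^tQ^2T_{t'}DT^0_{t-t'}\,dt'\nonumber\\
&+DQ_0T^0_t-T_{t/2}DQ_0T^0_{t/2}+s\int_{t/2}^tT_{t-t'}DQ_0^2T^0_{t'}\,dt'.
\label{eq:identity}
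\end{align}
In every term, one side of $D$ carries only a stochastic matrix. The other side carries powers of $Q$ or $Q_0$, acting after a time of at least $t/2$. The frequency $s$ is still free.

\textit{3. Smoothing.} We use a theorem of Liskevich and Perel'muter~\cite{LP}. For $1<p<\infty$, every symmetric Markov semigroup satisfies $\|T_zg\|_p\le\|g\|_p$ at complex times with $|\arg z|\le\theta_p$, where $\sin\theta_p=2\sqrt{p-1}/p$. Set $a=1/\sin\theta_p$. The circle $z=t'(1+e^{i\varphi}/a)$ lies in this sector. Since $Q^nT_{t'}=(1-s^{-1}\partial_{t'})^nT_{t'}$, Cauchy's formula expresses $QT_{t'}$ and $Q^2T_{t'}$ as averages of $T_z$ over $\varphi$, with the respective kernels
\[
1-\alpha e^{-i\varphi}\qquad\text{and}\qquad1-2\alpha e^{-i\varphi}+2\alpha^2e^{-2i\varphi},\qquad\alpha=\frac a{st'} .
\]
The mean modulus of each kernel is at most its root mean square. For $\|g\|_\infty\le1$, therefore,
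\begin{equation}
\|QT_{t'}g\|_p\le\sqrt{1+\alpha^2},\qquad\|Q^2T_{t'}g\|_p\le1+2\alpha^2 .
\label{eq:smooth}
\end{equation}
The same bounds hold for the reduced network.

\textit{4. Choice of $s$ and $p$.} Take $s=2a/t$, so that $\alpha=t/(2t')$. Insert Eq.~(\ref{eq:identity}) between $g=2\one_A-1$ and $h=2\one_B-1$. Because $T_t^0-T_t$ is self-adjoint and annihilates constants, the left side is $4\langle\one_A,(T_t^0-T_t)\one_B\rangle$. On the right, apply H\"older's inequality to each term, using Eq.~(\ref{eq:smooth}) for one factor and Eq.~(\ref{eq:Dp}) for the other. In each line of Eq.~(\ref{eq:identity}), the boundary terms contribute $\sqrt5/2$ and $\sqrt2$, and the integral contributes
\[
s\int_{t/2}^t(1+2\alpha^2)\,dt'=\frac{st}2+\frac{2a^2}{st}=2a .
\]
The time has dropped out, leaving
\begin{equation}
\Delta\le\rho\,(2\rho)^{-1/p}\left[4a+\sqrt5+2\sqrt2\right].
\end{equation}
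Finally, choose $p=4\ln[1/(2\rho)]$, which exceeds 2. Then $(2\rho)^{-1/p}=e^{1/4}$ and
\[
4a=\frac{2p}{\sqrt{p-1}}\le2\sqrt{p+2}\le4\sqrt{\ln(1/\rho)} .
\]
Since $4e^{1/4}<5.2$ and $e^{1/4}(\sqrt5+2\sqrt2)<6.6$, Eq.~(\ref{eq:main}) is proved.

An immediate application is the elimination of all minima outside a set $S$. Let $\E_S(u)$ be the minimum of $\E$ over the components of $u$ outside $S$. This Schur complement is again a network of conductances, and describes the trace of the dynamics on $S$~\cite{BL}. Since $\E_S\le\E$, it defines a reduced network. Extend the minimizer for $G^0_A$ from $S$ to all minima so as to attain $\E_S$. The extension can be taken in $[0,1]$, so it adds at most the eliminated weight, $\delta$, to the second term in Eq.~(\ref{eq:G}). Hence, for $\delta\le1/4$,
\begin{equation}
\rho\le\delta\qquad\text{and}\qquad\Delta\le\Phi(\delta).
\label{eq:prune}
\end{equation}
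This holds however long the system would have remained trapped in the eliminated minima. Deleting dead ends is a special case, because eliminating a minimum with only one neighbour creates no new connection.

\subsection{A Single Funnel That Attains the Bound}
\label{sec:sharp}

One might expect the logarithm to be an artefact of the proof. It is not: there is a constant $c>0$ such that, for every sufficiently small $\delta$, deleting one dead end of weight $\delta$ from a suitable network gives
\begin{equation}
\Delta\ge c\,\delta\sqrt{\ln(1/\delta)} .
\label{eq:sharp}
\end{equation}
Since $\rho\le\delta$ for such a deletion, both Eq.~(\ref{eq:main}) and Eq.~(\ref{eq:prune}) have the optimal order.

Take a staircase of minima $j=-n,\dots,n$, with rate constant 2 for each downhill step $j\to j+1$ and 1 for each uphill step. The weights are $m_j\propto2^j$. We normalize their sum to one, so that $m_0\ge2^{-n-1}$. To minimum 0 we attach a dead end of weight $\gamma$ and escape rate $\nu$; thus $\delta=\gamma/(1+\gamma)$. We choose
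\[
n=\lfloor\log_8(1/\gamma)\rfloor,\qquad t=n/20,\qquad\theta=t^{-1/2},\qquad g_j=e^{i\theta j},
\]
and give $g$ the value $g_0=1$ at the dead end. Let $C=\langle g,T_tg\rangle$, evaluated with these weights and without complex conjugation.

Write $C_*(\gamma)$ for the same correlation on the bare staircase when $m_0$ is increased by $\gamma$ at fixed conductances. Deleting the dead end gives $C^0=C_*(0)+\gamma$. Retaining it gives $C\to C_*(\gamma)$ as $\nu\to\infty$. To see this, take a real $g$ that has the value $g_0$ at the dead end, and minimize Eq.~(\ref{eq:G}) over the dead-end component. What remains of the dead end is the term $\gamma\nu(u_0-g_0)^2/(\nu+s)$, which tends to $\gamma(u_0-g_0)^2$ for each $s$. The continuity theorem for Laplace transforms~\cite{Feller} gives convergence at each $t>0$, and polarization extends it to complex $g$.

Increasing $m_0$ multiplies row 0 of $L$ by $m_0/(m_0+\gamma)$ and leaves the other rows unchanged. Let $\chi(t')=(T_{t'}g)_0$ on the bare staircase. Differentiating the matrix exponential and using detailed balance, we obtain
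\begin{equation}
C_*'(0)=\chi(t)-\int_0^t\chi(t-t')\,\chi'(t')\,dt'.
\end{equation}
On an infinite staircase, $g$ is an eigenvector with eigenvalue $\Lambda=3(1-\cos\theta)-i\sin\theta$. A walker starting at 0 needs $n$ jumps to reach an end of the finite one. The probability of making that many by time $t$ is at most $(3t)^n/n!\le(3e/20)^n<2^{-n}$. Thus $\chi$ and $\chi'$ differ from $e^{-\Lambda t'}$ and its derivative by $O(2^{-n})$ throughout $[0,t]$, and
\begin{equation}
C_*'(0)=(1+\Lambda t)e^{-\Lambda t}+O(n2^{-n}).
\end{equation}
For $t\ge1$ we have $\mathrm{Re}\,\Lambda t\le3/2$ and $|\Lambda|t\ge\sqrt t/2$, so $|C_*'(0)-1|$ grows at least as a constant times $\sqrt n$.

It remains to control the second order. In the maximum norm, the first two derivatives of $L$ with respect to $\gamma$ are bounded by $6/m_0$ and $12/m_0^2$. Since the propagators are stochastic, those of $T_t$ are bounded by $6t/m_0$ and $(36t^2+12t)/m_0^2$. Hence $C_*''=O(n^24^n)$ uniformly on $[0,\gamma]$. As $\gamma\le8^{-n}$, the Taylor remainder is $\gamma\,O(n^22^{-n})$.

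For a large but finite $\nu$, it follows that $|C-C^0|$ is at least a constant times $\gamma\sqrt n$. Separating $g$ into real and imaginary parts writes $C-C^0$ as four terms, each of magnitude at most $4(1+\gamma)\Delta$. This proves Eq.~(\ref{eq:sharp}).

The mechanism is a delay. A fraction of order $n\delta$ of the trajectories of duration $t$ is held up for a time of order unity. During that time the funnel carries the other trajectories through a fraction $n^{-1/2}$ of the width of their distribution.

\subsection{Undiscovered Minima and Transition States}
\label{sec:hub}

We now suppose that only a connected database is known. Nothing can be guaranteed without some limit on what is missing, since one undiscovered transition state could short-circuit the landscape. We assume that the missing minima have total weight at most $\delta$, and that each known minimum $i$ satisfies
\begin{equation}
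\sum_{j\ \rm missing}c_{ij}+2\sum_{j\ \rm known}(c_{ij}-c^0_{ij})\le b_i ,
\label{eq:b}
\end{equation}
where the $b_i$ are given and not all zero. For example, $b_i$ may be taken as $2\pi_i$ times an upper limit on the undiscovered escape rate, a quantity for which statistical estimators exist~\cite{SP}. We call any connected network that meets these conditions a completion. Connections among its missing minima are unrestricted.

For the data $\delta$ and $b_i$, and for the bounds built from them, we normalize the known weights to sum to one. Changing to the true normalization divides all the quantities $G_A$ by a common factor between 1 and $1+\delta$. This can only strengthen the upper bounds on $\rho$.

Following Rayleigh's method of shorting~\cite{DS}, we join each known minimum to one weightless hub by the conductance $b_i$:
\begin{equation}
\E^{\rm hub}(u)=\E^0(u)+\min_{u_\star}\sum_{i\ \rm known}b_i(u_i-u_\star)^2 .
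\end{equation}
Let $G_A^{\rm hub}$ be given by Eq.~(\ref{eq:G}) with this form, summing over known minima only. Then every completion obeys
\begin{equation}
G_A^0(s)\le G_A(s)\le G_A^{\rm hub}(s)+\delta .
\label{eq:sandwich}
\end{equation}
To prove the upper bound, take the minimizer for the hub problem and assign the value $u_\star\in[0,1]$ to every missing minimum. Connections between missing minima then cost nothing. A connection from $i$ to a missing minimum contributes $c_{ij}(u_i-u_\star)^2$. A missing connection between known minima is covered by $(u_i-u_j)^2\le2(u_i-u_\star)^2+2(u_j-u_\star)^2$. By Eq.~(\ref{eq:b}), these contributions total no more than the hub term. The missing weights add at most $\delta$.

Let $\rho_{\rm hub}$ be the supremum of $G_A^{\rm hub}-G_A^0$ over $A$ and $s$. If $\rho_{\rm hub}+\delta\le1/4$, the worst possible error satisfies
\begin{equation}
\max\left[\rho_{\rm hub},\frac\delta{(1+\delta)^2}\right]\le\sup_{\rm completions}\Delta\le\Phi(\rho_{\rm hub}+\delta).
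\label{eq:worst}
\end{equation}
The upper bound combines Eqs.~(\ref{eq:main}) and (\ref{eq:sandwich}). For the lower bound, observe that the hub becomes a completion when given any weight $0<\delta'\le\delta$. Then $\Delta\ge\rho\ge\rho_{\rm hub}/(1+\delta')$, and we may let $\delta'\to0$. Alternatively, take $\delta'=\delta$ and let $A$ be the hub itself, for which $F_A(\infty)=\delta/(1+\delta)^2$ and $F^0_A=0$. No analysis of the same data can therefore improve the guarantee by more than a factor of order $\sqrt{\ln[1/(\rho_{\rm hub}+\delta)]}$.

The maximization over $A$ can be avoided. Choose a core $S$ of known minima, and let $\delta_S$ bound the weight of all other minima, known or not. Solve one generalized eigenvalue problem on $S$ to find the least $\eta$ for which $\E_S^{\rm hub}\le e^\eta\E^0_S$. Every completion then has
\begin{equation}
\rho\le\delta_S+\eta/16 .
\end{equation}
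Indeed, let $\Gamma(s)$ be the minimum in Eq.~(\ref{eq:G}) with the form $\E^0_S$ and the true weights on $S$ alone. Dropping the other weights gives $\Gamma\le G_A^0$. The argument for Eq.~(\ref{eq:sandwich}) gives $\E_S\le\E_S^{\rm hub}$, and that for Eq.~(\ref{eq:prune}) then gives $G_A(s)\le\delta_S+\Gamma(e^{-\eta}s)$. Lastly, $|d\Gamma/d\ln s|\le1/16$, because $\sum_jf_j^2\le1/4$ and $\lambda s/(\lambda+s)^2\le1/4$.

\section{Interfunnel Dynamics in LJ$_{38}$}
\label{sec:LJ}

\subsection{Pruning the Database}

At each of the ten temperatures in Table~II of Ref.~\cite{MDW}, at least 1770 of the 6000 minima were retained. Each discarded minimum was a dead end with equilibrium probability below $10^{-8}$. Thus $\delta\le4.23\times10^{-5}$, and Eq.~(\ref{eq:prune}) gives
\begin{equation}
\Delta<10^{-3}
\end{equation}
relative to the unpruned database. This covers every pair of sets of minima and every time, including the intrafunnel stage of relaxation.

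The same stability does not extend to individual eigenvectors or to mean relaxation times. Consider two minima of unit weight that interconvert with rate constant $1/2$ in each direction. Attach to each a dead end of weight $\gamma$ and escape rate $\nu$, and let $A$ be one half of this network. The two antisymmetric modes have eigenvalues given by
\begin{equation}
\lambda^2-(1+\nu+\gamma\nu)\lambda+\nu=0 .
\end{equation}
Weighted by $f_j^2/w$, the mean of $\lambda$ is $1/(1+\gamma)$ and the mean of $1/\lambda$ is $1+\gamma+\gamma/[\nu(1+\gamma)]$. At $\nu=1$ the interfunnel eigenvalue splits into $1\pm\sqrt\gamma+O(\gamma)$, and the two modes share the weight almost equally, however small $\gamma$ is. As $\nu\to0$ the mean relaxation time diverges. In both cases the populations themselves are hardly affected.

\subsection{Interfunnel Rate Constants}

This example suggests defining the rate constant without reference to a particular mode. For a funnel $A$, the function $G_A(s)$ decreases strictly from $w$ to zero. We define $k$ by
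\begin{equation}
G_A(k)=w/2 ,
\label{eq:k}
\end{equation}
and take $k_+=(1-\pi_A)k$ and $k_-=\pi_Ak$ as the rate constants for leaving and entering $A$. For an exact two-state system these are the usual rate constants. By Eq.~(\ref{eq:sumrule}), the value $w^0=F_A^0(\infty)$ for a connected database satisfies $w^0\le w\le w^0+\delta$. Together with Eq.~(\ref{eq:sandwich}), this shows that every completion has
\begin{equation}
k_{\rm lo}\le k\le k_{\rm hi},\qquad G^0_A(k_{\rm lo})=\frac{w^0+\delta}2,\qquad G_A^{\rm hub}(k_{\rm hi})=\frac{w^0}2-\delta ,
\label{eq:bracket}
\end{equation}
whenever these equations have solutions. As $\delta\to0$ the two limits become the rate constants of the database and of the hub network, so neither can be improved.

Does a rate constant describe the relaxation at all? For a trial value $\kappa>0$, define
\begin{gather}
\Delta_\kappa=\sup_t\left|F_A(t)-w(1-e^{-\kappa t})\right|,\\
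\mu=2G_A(\kappa)-w,\qquad v=w-2\,[G_A(\kappa/3)-G_A(3\kappa)] .
\end{gather}
For a start in local equilibrium within $A$, the ratio $\Delta_\kappa/w$ is the largest deviation of $[P_A(t)-\pi_A]/(1-\pi_A)$ from $e^{-\kappa t}$. We will show that
\begin{equation}
\max\left[\frac{|\mu|}2,\frac v4\right]\le\Delta_\kappa\le\frac2e|\mu|+\frac{20}9v .
\label{eq:twostate}
\end{equation}
Three static calculations thus decide whether the kinetics are two-state, with no logarithmic loss. Equation~(\ref{eq:twostate}) is in the spirit of Brown's bounds on the departure from exponentiality~\cite{Brown}. Those use moments of the time, which slow traps can make arbitrarily large, whereas $\mu$ and $v$ are bounded by $w$.

Both $\mu$ and $v$ vanish for the two-state function $w\kappa/(\kappa+s)$. This function differs from $G_A(s)$ by at most $\Delta_\kappa$, which proves the lower bound. For the upper bound, set $x_j=(\lambda_j-\kappa)/(\lambda_j+\kappa)$. Direct substitution gives
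\begin{equation}
\mu=\sum_jf_j^2x_j,\qquad
v=\sum_j\frac{f_j^2(\lambda_j-\kappa)^2}{(\lambda_j+\kappa/3)(\lambda_j+3\kappa)}\ge\frac34\sum_jf_j^2x_j^2 .
\label{eq:moments}
\end{equation}
For each mode, with $q=\lambda/\kappa$, $x=(q-1)/(q+1)$ and $\tau=\kappa t$, we have the identity
\begin{equation}
e^{-q\tau}=e^{-\tau}(1-2x\tau)+x^2y,\qquad y=(1+q)\int_0^\tau e^{-q(\tau-\xi)}\psi(\xi)\,d\xi ,
\label{eq:expand}
\end{equation}
where $\psi(\xi)=(2\xi-1)e^{-\xi}$. It holds because the Laplace transforms of $e^{-q\tau}-e^{-\tau}(1-2x\tau)$ and of $x^2y$ both equal $x^2(1+q)(1-z)/[(z+q)(z+1)^2]$. The values of $\psi$ lie in $[-1,2e^{-3/2}]$, and its positive and negative parts have integrals $2e^{-1/2}$ and $2e^{-1/2}-1$. Treating the two terms of the factor $1+q$ separately gives
\[
-2e^{-1/2}\le y\le2e^{-3/2}+2e^{-1/2}<\tfrac53 .
\]
Summing Eq.~(\ref{eq:expand}) with weights $f_j^2$, and using $2\tau e^{-\tau}\le2/e$, completes the proof of Eq.~(\ref{eq:twostate}).

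We can now turn the flow index into an error bar. Suppose that a connected database has a mode with eigenvalue $\kappa$ and flow index $f$, and let $r=w^0-f^2$ be the weight in its other modes. All weights here have the true normalization. Equation~(\ref{eq:moments}) gives $|\mu^0|\le r$ and $v^0\le r$. Since $w-w^0$ and $G_A-G_A^0$ both lie in $[0,\rho_A]$, the full network has $|\mu|\le r+2\rho_A$ and $v\le r+3\rho_A$. Therefore
\begin{equation}
\Delta_\kappa\le3r+9\rho_A .
\label{eq:flowerror}
\end{equation}
Only the deficit of the funnel $A$ enters, so the database need not describe other processes well. For the rate constant, we evaluate
\[
\frac{f^2\kappa}{\kappa+s}\le G_A(s)\le\frac{f^2\kappa}{\kappa+s}+r+\rho_A
\]
at $s=k$, and use $f^2+r\le w\le f^2+r+\delta$. The result is
\begin{equation}
\frac{f^2-r-\delta}{f^2+r+\delta}\le\frac k\kappa\le\frac{f^2+r+2\rho_A}{f^2-r-2\rho_A},
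\label{eq:flowrate}
\end{equation}
where the upper bound requires $f^2>r+2\rho_A$. In the four-minimum example above, $r=0$ and $k=1+O(\gamma)$ for every $\nu$.

\subsection{The Solid--Solid Transition}

Let $A$ be the face-centred cubic funnel of LJ$_{38}$, and use reduced Lennard-Jones units. At $\kb T=0.12$, where the two funnels are about equally populated, Ref.~\cite{MDW} reports $\kappa=1.52\times10^{-10}$ and $f=0.500$ for a pruned database of 1809 minima. We take these entries to be correct to the printed precision. Relative to the 6000-minimum database, $\rho_A\le\delta<4.2\times10^{-5}$. Allowing for rounding and renormalization, $f^2\ge0.2494$, and the sum rule gives $r\le5\times10^{-4}$.

Equation~(\ref{eq:flowrate}) now yields $0.995<k/\kappa<1.005$. Including the rounding of $\kappa$, the unpruned database has
\begin{equation}
1.50\times10^{-10}<k<1.54\times10^{-10}.
\end{equation}
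By Eq.~(\ref{eq:flowerror}), its normalized funnel population stays within $0.008$ of $e^{-\kappa t}$ at all times. Neither statement requires the spectrum of the unpruned database.

For the complete LJ$_{38}$ landscape the conclusion is conditional. If the minima outside the 6000 carry at most $1\%$ of the equilibrium probability, the lower bound in Eq.~(\ref{eq:flowrate}) gives $k>1.39\times10^{-10}$, whatever their connections. An upper bound requires the limits $b_i$, which Ref.~\cite{MDW} does not provide, and we claim none.

\section{Summary}
\label{sec:summary}

A limited database reproduces the two-time probabilities of a reversible master equation if and only if its static deficit $\rho$ is small. The error at all times lies between $\rho$ and a constant times $\rho\sqrt{\ln(1/\rho)}$, and a single funnel with one dead end attains the larger order. The numerical constants have not been optimized. Improbable minima may be eliminated on the basis of their total weight alone, regardless of their lifetimes, provided that the initial distribution is not concentrated on states of comparably low weight.

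When part of the landscape is unknown, adding one hub to the database determines the worst possible error to within the same logarithmic factor. It also encloses the interfunnel rate constant. The rate constant defined by Eq.~(\ref{eq:k}) changes only to first order in the deficit, whereas eigenvalues can shift by its square root and mean relaxation times can change without limit.

These results replace the empirical convergence test of Ref.~\cite{MDW} by guaranteed error bars, and show that its pruning of the LJ$_{38}$ database was safe at every tabulated temperature. They concern the master equation itself. The Markov assumption and the accuracy of the individual rate constants remain separate questions, and limits on the undiscovered weight and flux must come from the search that builds the database.

\end{document}
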